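# Borel one-ended spanning trees: existence in finite dimension and hyperfinite counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen, Poulin and Zomback proved that free Borel actions of one-ended groups of polynomial growth have Borel one-ended spanning trees. We extend this to every uniformly one-ended Borel graph of bounded degree and finite Borel asymptotic dimension. This includes all free Borel actions of the lamplighter group. The result follows from a general criterion, which also implies the known measure and category theorems. We then show that the Borel analogue of the measure theorem is false: surface groups have free hyperfinite actions with no Borel one-ended spanning tree. There are also one-ended counterexamples of almost linear growth.

## 1. Introduction

Throughout, $G$ is a locally finite Borel graph on a standard Borel space $X$, and all components of $G$ are infinite. We write $B_r(A)$ for the closed $r$-neighbourhood of $A$. A vertex set is *connected* if it is nonempty and induces a connected subgraph.

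The graph $G$ is *one-ended* if each component is. It is *hyperfinite* if it is an increasing union of Borel graphs with finite components. A *Borel one-ended spanning tree* is an acyclic Borel subgraph that has the same components as $G$ and contains no bi-infinite path.

A *toast* is a Borel family $\mathcal T$ of nonempty finite sets, called tiles, satisfying (T1) and (T2) below. It is a *connected toast* [BKS, BPZ] if it also satisfies (T3).

- **(T1)** Every edge lies in a tile.
- **(T2)** Distinct tiles $K,L$ satisfy $B_1(K)\cap L=\emptyset$, or $B_1(K)\subseteq L$, or $B_1(L)\subseteq K$.
- **(T3)** For every tile $K$, the set $K^\circ=K\setminus\bigcup\{L\in\mathcal T:L\subsetneq K\}$ is connected.

The *$r$-components* of a set $U$ are the components of the graph on $U$ joining points at distance at most $r$. The graph $G$ has *Borel asymptotic dimension at most $d$* if, for every $r$, there is a Borel cover $X=U_0\cup\dots\cup U_d$ such that the $r$-components of each $U_i$ have uniformly bounded diameter [C23, §3].

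### Previous results

**Category.** Every one-ended $G$ has a connected toast, and hence a Borel one-ended spanning tree, on an invariant comeagre set [BPZ, Theorem 1.1(i)].

**Measure.** Timár [T] and Conley, Gaboriau, Marks and Tucker-Drob [CGMT] constructed one-ended spanning trees almost everywhere in one-ended hyperfinite measure-preserving graphs. Theorem 1.1(ii) of [BPZ] treats free actions of one-ended amenable groups with an arbitrary measure. Bowen, Girão, Jardón-Sánchez and Terlov [BGJT] then proved that a one-ended graph has a one-ended spanning tree almost everywhere if and only if it is hyperfinite almost everywhere.

**Borel.** The best result I know with no exceptional set is [BPZ, Theorem 1.1(iii)], for free actions of one-ended groups of polynomial growth. Its proof uses finite Borel asymptotic dimension and finite presentability, so it also applies to one-ended polycyclic groups, for instance. Finite presentability ensures that boundaries become connected after thickening by a fixed constant. As noted in [BPZ], following Gournay, this property fails for some amenable groups.

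### New results

If $G$ is one-ended, then for every $x$ and $r$ there is $R>r$ with the following property (Lemma 2.2):

$$\text{the vertices at distance exactly } R \text{ from } x \text{ lie in one component of } B_R(x)\setminus B_r(x).\tag{1}$$

Call a one-ended graph *uniformly one-ended* if $R$ can be chosen to depend only on $r$. No bound on this dependence is required. Every one-ended Cayley graph is uniformly one-ended, by transitivity.

**Theorem A.** *Every uniformly one-ended Borel graph of bounded degree and finite Borel asymptotic dimension has a connected toast and a Borel one-ended spanning tree.*

Borel graphs of polynomial growth have finite Borel asymptotic dimension [BY], so Theorem A covers all uniformly one-ended graphs of polynomial growth. For groups it removes the assumption of finite presentability. Below, Schreier graphs are taken with respect to finite generating sets.

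**Corollary B.** *Consider a free Borel action of a finitely generated one-ended group $\Gamma$.*

1. *If the action has finite Borel asymptotic dimension, then each of its Schreier graphs has a connected toast and a Borel one-ended spanning tree. This is always the case if $\Gamma=\mathbb Z_2\wr\mathbb Z$, or if $\Gamma$ is virtually solvable of finite Prüfer rank.*
2. *If $\Gamma$ has finite asymptotic dimension, the following are equivalent: all Schreier graphs of the action have connected toasts; all have toasts; the action has finite Borel asymptotic dimension.*

In view of [BGJT], one might expect every one-ended hyperfinite Borel graph to have a Borel one-ended spanning tree. This is false.

**Theorem C.**

1. *For every $g\ge2$, the fundamental group of the closed orientable surface of genus $g$ has a free Borel action whose standard Schreier graph is hyperfinite and has no Borel one-ended spanning tree.*
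2. *Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded. There is a one-ended Borel graph with no Borel one-ended spanning tree that has maximum degree $8$, has Borel asymptotic dimension at most $1$, and satisfies $|B_r(x)|\le 27\,r\,\omega(r)$ for all $x$ and all $r\ge1$.*

Thus in Theorem A finite dimension cannot be weakened to hyperfiniteness, even for free actions of finitely presented groups. Uniformity cannot be dropped either, even under polynomial growth.

Theorem A comes from a criterion that needs neither uniformity nor bounded degree. Let $Q$ be finite and $x\in Q$. A *shell around $x$ in $Q$* is a connected subset of $Q$ that meets every path from $x$ to $X\setminus Q$. Define

$$\operatorname{depth}(x,Q)=\text{the largest number of pairwise disjoint shells around } x \text{ in } Q,$$

and put $\operatorname{vol}(Q)=\sum_{v\in Q}\deg v$. Note that $|Q|\le\operatorname{vol}(Q)$.

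A *filtration* is a sequence $(\mathcal P_n)$ of Borel partitions of $X$ into finite connected sets, called cells, such that each partition refines the next. We write $\mathcal P_n(x)$ for the cell containing $x$.

**Theorem D.** *Let $(\mathcal P_n)_{n\ge0}$ be a filtration and let $N_n$ be positive integers. Call $n$ good for $x$ if*

$$\operatorname{vol}(\mathcal P_n(x))\le N_n\qquad\text{and}\qquad \operatorname{depth}(x,\mathcal P_{n+1}(x))\ge 8N_n^2 .$$

*Then $G$ has a connected toast on the union of the components that contain a vertex with infinitely many good indices.*

**Corollary E.** *If $G$ is one-ended and hyperfinite, there is a Borel map $x\mapsto\varphi_x\in\mathbb N^{\mathbb N}$ with the following property. For every $f\in\mathbb N^{\mathbb N}$, the graph $G$ has a connected toast on the union of the components that contain a vertex $x$ with $\varphi_x(m)\le f(m)$ for infinitely many $m$.*

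Corollary E implies the measure and category existence theorems above (Section 5). So Theorem D contains all three parts of [BPZ, Theorem 1.1], as well as the existence theorem of [BGJT].

**Methods and credit.** The main new ingredient is a finite colouring result, Proposition 3.2, in which the number of colours does not depend on the degree. It uses a reduction of Hind and Oellermann [HO] (see also [CK]) and Edmonds' matroid intersection theorem [E]. Tree packing was used for a related purpose in [BGJT]. The device of running finitely many constructions and choosing a successful one on each component is used in [C23]. Theorem C rests on the hyperfinite version [C20] of Marks's determinacy lemma [M].

## 2. Preliminaries

Fix a Borel linear order on $X$. Whenever we choose a structure on a finite set, we take the lexicographically least valid one, so all such choices are Borel.

If countably many invariant Borel sets each carry a connected toast, then so does their union: on each component, use the first set that contains it.

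The first lemma is from [BPZ]. We include a proof for completeness.

**Lemma 2.1.** *A connected toast yields a Borel one-ended spanning tree.*

*Proof.* By (T2), tiles that meet are nested. Some edge leaves each tile $K$. By (T1) and (T2), there is therefore a least tile $K^+\supsetneq K$, and $B_1(K)\subseteq K^+$. Hence every finite subset of a component lies in a tile. The sets $K^\circ$ partition $X$, and by (T2) every edge leaving $K$ joins $K^\circ$ to $(K^+)^\circ$.

Let $T$ consist of a spanning tree of each $K^\circ$ and one edge leaving each $K$. Exactly one edge of $T$ leaves each tile, and by induction on $|K|$, the graph $T$ induces a tree on each tile $K$. So $T$ is acyclic and has the same components as $G$. A bi-infinite path in $T$ would contain two edges leaving some tile, which is impossible. ∎

We use two basic facts about depth. First, $\operatorname{depth}(x,Q)$ is nondecreasing in $Q$, since a shell in $Q$ is a shell in every larger finite set. Second, a shortest path from $x$ to $X\setminus Q$ meets every shell, so

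$$\operatorname{depth}(x,Q)\le\operatorname{dist}(x,X\setminus Q).\tag{2}$$

**Lemma 2.2.** *Let $G$ be one-ended. For all $x,r$ there is $R>r$ satisfying (1). For all $x,m$ there is $s$ with $\operatorname{depth}(x,B_s(x))\ge m$. If $G$ is uniformly one-ended, then $s$ can be chosen independently of $x$.*

*Proof.* Deleting $B_r(x)$ from the component of $x$ leaves finitely many components. Exactly one of them, $I$, is infinite. Choose $R>r$ so that the finite ones lie in $B_{R-1}(x)$, and so that the vertices of $I$ at distance $r+1$ from $x$ lie in one component of $I\cap B_R(x)$. A vertex at distance $R$ belongs to $I$, and a geodesic towards $x$ joins it to one of those vertices. This proves (1).

The component in (1) is a shell around $x$ in every finite set containing $B_R(x)$. Repeating the construction with $R$ in place of $r$ produces any number of disjoint shells. In the uniform case the radii do not depend on $x$. ∎

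**Lemma 2.3.** *If $G$ is hyperfinite, there is a filtration $(\mathcal Q_m)_{m\ge1}$ such that the cells $\mathcal Q_m(x)$ exhaust the component of $x$, always $|\mathcal Q_m(x)|\le m$, and $\operatorname{vol}(\mathcal Q_m(x))\le m$ whenever $m\ge\deg x$.*

*Proof.* Write $G$ as an increasing union of Borel graphs $G_j$ with finite components, with $G_0$ edgeless. Let $\mathcal Q_m(x)$ be the largest of the $G_j$-components of $x$, for $j\le m$, that has volume at most $m$. If there is none, let $\mathcal Q_m(x)=\{x\}$. The components of the graphs $G_j$ are pairwise nested or disjoint, so this defines a partition. The stated properties follow directly. ∎

## 3. A finite colouring result

Let $Y$ be a nonempty vertex set in a finite graph $H$. A set $F$ disjoint from $Y$ *separates $Y$* if $Y$ is not contained in one component of $H-F$.

The next lemma is the reduction of Hind and Oellermann [HO], in the form we need.

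**Lemma 3.1.** *Let $J$ be a finite graph on $Y\sqcup S$, and let $\lambda\ge1$ be an integer. Suppose no subset of $S$ of size less than $\lambda$ separates $Y$. Then $S$ has a partition $\mathcal C$ into connected sets with the following property. Whenever $Y=Y_1\sqcup Y_2$, with both parts nonempty and no edge between them, at least $\lambda$ members of $\mathcal C$ have neighbours in both parts.*

*Proof.* Let $pq$ be an edge inside $S$. We claim that deleting it or contracting it preserves the hypothesis. Suppose neither does.

Since deletion fails, there is a partition $V(J)=A\sqcup F\sqcup B$ with $F\subseteq S$ and $|F|\le\lambda-1$, such that $A$ and $B$ both meet $Y$ and no edge other than $pq$ joins them.

Since contraction fails, $J/pq$ has a separator of size less than $\lambda$. It must contain the contracted vertex, as otherwise it would separate $Y$ in $J$. So there is a partition $V(J)=A'\sqcup F'\sqcup B'$ with $p,q\in F'\subseteq S$ and $|F'|\le\lambda$, such that $A'$ and $B'$ both meet $Y$ and no edge joins them.

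The set $Y$ avoids $F\cup F'$ and meets each of $A,B,A',B'$. After possibly swapping $A'$ and $B'$, it therefore meets both $A\cap A'$ and $B\cap B'$. Put

$$F_1=(F\cap A')\cup(F\cap F')\cup(A\cap F'),\qquad F_2=(F\cap B')\cup(F\cap F')\cup(B\cap F').$$

Since $p,q\notin A\cap A'$, every edge of $J$ leaving $A\cap A'$ ends in $F_1$. So $F_1$ separates $Y$ in $J$, and likewise so does $F_2$. But $|F_1|+|F_2|=|F|+|F'|<2\lambda$, a contradiction. This proves the claim.

Now delete or contract edges inside $S$, preserving the hypothesis, until none remain. The remaining vertices outside $Y$ correspond to a partition $\mathcal C$ of $S$ into connected sets. Given $Y_1,Y_2$ as in the statement, the remaining vertices adjacent to both parts form a set that separates $Y$. So there are at least $\lambda$ of them. ∎

Recall Edmonds' theorem [E]. For two matroids on a finite set $E$ with rank functions $r_1,r_2$, the largest size of a common independent set is

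$$\min_{Z\subseteq E}\big(r_1(Z)+r_2(E\setminus Z)\big).$$

**Proposition 3.2.** *Let $H$ be a finite connected graph, let $Y\ne\emptyset$ and $S$ be disjoint vertex sets, and let $N\ge1$ be an integer. Suppose every vertex of $S$ has degree at most $N$, and no subset of $S$ of size less than $8N$ separates $Y$. Then $S=S_1\sqcup S_2\sqcup S_3\sqcup S_4$, where no $S_i$ separates $Y$.*

*Proof.* Let $W=V(H)\setminus(Y\cup S)$. Define a graph $J$ on $Y\cup S$ by joining two vertices if $H$ has a path between them whose interior vertices all lie in $W$. A subset of $S$ separates $Y$ in $J$ exactly when it does so in $H$. Let $\mathcal C$ be given by Lemma 3.1 with $\lambda=8N$.

*Step 1: a multigraph on $Y$.* We define a collection of paths in $H$, called *links*, each with both ends in $Y$.

Each $C\in\mathcal C$ lies in one component $\widehat C$ of the induced subgraph $H[C\cup W]$. Take a rooted spanning tree of $\widehat C$. Attach to it, as a leaf, each vertex of $Y$ that has a neighbour in $\widehat C$. These vertices include all $J$-neighbours of $C$ in $Y$. List them in depth-first order as $y_1,\dots,y_k$, so that those below any given vertex form an interval.

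The *links of $C$* are the tree paths from $y_j$ to $y_{j+1}$, for $1\le j<k$. The *top* of such a link is its vertex nearest the root.

In addition, for each edge of $J$ inside $Y$, take $8N$ links that are copies of a corresponding path with interior in $W$.

Let $M$ be the multigraph on $Y$ with one edge for each link. Consider a partition of $Y$ into two nonempty parts. If an edge of $J$ joins the parts, then $8N$ links do. Otherwise at least $8N$ members of $\mathcal C$ have neighbours in both parts, and each of them has a link joining the parts. So every cut of $M$ has at least $8N$ edges.

*Step 2: grouping the links.* For each $v\in S$, put the links with top $v$ into one *group*. Every other link forms a group by itself.

A vertex $v\in S$ lies only on links of the set $C\in\mathcal C$ that contains it. A link with top $v$ starts at the last $y_j$ below some child of $v$. Hence every group has at most $N$ links.

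Any other link through $v$ has exactly one end below $v$. There are at most two such links, because the $y_j$ below $v$ form an interval. Consequently:

$$\text{a set with at most one link from each group has at most three links through any } v\in S.\tag{3}$$

*Step 3: four spanning trees.* Let $E=E(M)\times\{1,2,3,4\}$, viewed as four layers. Define two matroids on $E$.

- In the first, a set is independent if each of its layers is a forest in $M$.
- In the second, a set is independent if it has at most one element in $\gamma\times\{1,2,3,4\}$ for each group $\gamma$.

Given $Z\subseteq E$, regard each of its layers as a graph on $Y$, and let $c$ be the largest number of components of a layer. Then $r_1(Z)\ge4(|Y|-c)$.

If $c\ge2$, take a layer with $c$ components. By Step 1, at least $8Nc/2=4Nc$ links join different components of it. These links are absent from that layer, and they meet at least $4c$ groups. So $r_2(E\setminus Z)\ge4c$.

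Thus $r_1(Z)+r_2(E\setminus Z)\ge4(|Y|-1)$ whether $c=1$ or $c\ge2$. By Edmonds' theorem, $M$ has four edge-disjoint spanning trees that together use at most one link from each group.

Let $H_i$ be the union of $Y$ and the links of the $i$th tree. It is a connected subgraph of $H$ containing $Y$. By (3), each $v\in S$ is missing from some $H_i$. Put $v$ in $S_i$ for the least such $i$. Then $H_i\subseteq H-S_i$, so $S_i$ does not separate $Y$. ∎

## 4. Proof of Theorem D

We build four families satisfying (T2) and (T3). We then show that on each relevant component one of them satisfies (T1).

### Colouring the cells

Fix $n$ and $Q\in\mathcal P_{n+1}$, and write $N=N_n$. Let $H$ be the graph whose vertices are the $\mathcal P_n$-cells inside $Q$, with two cells adjacent if an edge of $G$ joins them. This graph is connected. Define two sets of its vertices.

- $Y$ consists of the cells that have a neighbour outside $Q$. It is nonempty because the components of $G$ are infinite.
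- $S$ consists of the cells of volume at most $N$ that contain a vertex $x$ with $\operatorname{depth}(x,Q)\ge8N^2$.

Each cell in $S$ has at most $N$ vertices and has degree at most $N$ in $H$. If it also belonged to $Y$, all its vertices would be within distance $N$ of $X\setminus Q$, contrary to (2). So $S\cap Y=\emptyset$.

**Claim.** *No $F\subseteq S$ with $|F|<8N$ separates $Y$.*

*Proof.* Suppose $F$ is an inclusion-minimal counterexample. It is nonempty, since $H$ is connected. Choose $C\in F$ and $x\in C$ with $\operatorname{depth}(x,Q)\ge8N^2$. The cells of $F$ contain fewer than $8N^2$ vertices in total, so some shell $A$ around $x$ in $Q$ avoids all of them. The cells meeting $A$ form a connected subgraph $\overline A$ of $H-F$.

By minimality, $Y$ lies in one component of $H-(F\setminus\{C\})$. That component contains $C$, since otherwise $F$ would not separate $Y$. So for each $C'\in Y$ there is a path $C=C_0,C_1,\dots,C_k=C'$ in $H$ with $C_1,\dots,C_k\notin F$.

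Cells are connected and $C'$ has a neighbour outside $Q$. Hence $G$ has a path from $x$ to $X\setminus Q$ that lies in $C_0\cup\dots\cup C_k$ except for its last vertex. This path meets $A$, so $C_j\in\overline A$ for some $j\ge1$. Thus every $C'\in Y$ is joined to $\overline A$ in $H-F$, a contradiction. ∎

Proposition 3.2 now gives $S=S_1\sqcup\dots\sqcup S_4$. Let $Q^i$ be the union of the cells in the component of $H-S_i$ that contains $Y$. Let $\mathcal T^i_n$ be the family of components of the sets $Q\setminus Q^i$, as $Q$ ranges over $\mathcal P_{n+1}$. These families are Borel and have the following properties.

- **(a)** Each $Q^i$ and each member of $\mathcal T^i_n$ is a connected union of $\mathcal P_n$-cells.
- **(b)** If $K\in\mathcal T^i_n$, then $B_1(K)$ lies in one $\mathcal P_{n+1}$-cell. Indeed, $Q^i$ contains every vertex of $Q$ that has a neighbour outside $Q$.
- **(c)** If $n$ is good for $x$, then $\mathcal P_n(x)$ lies in a member of $\mathcal T^i_n$ for some $i$. Indeed, this cell belongs to some $S_i$.

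Put $\mathcal T^i=\bigcup_n\mathcal T^i_n$.

### Verifying (T2)

Distinct members of $\mathcal T^i_n$ are disjoint and nonadjacent, by their definition and (b). Now let $L\in\mathcal T^i_m$ and $K\in\mathcal T^i_n$ with $m<n$. By (b), $B_1(L)$ lies in one $\mathcal P_n$-cell. By (a), that cell is contained in $K$ or disjoint from $K$. This proves (T2).

### Verifying (T3)

Fix $i$, and let $D_n$ be the union of all members of the families $\mathcal T^i_m$ with $m<n$. We prove by induction on $n$ that

$$\text{if } V \text{ is a connected union of } \mathcal P_n\text{-cells, then } V\setminus D_n \text{ is connected.}\tag{4}$$

This is trivial for $n=0$. Assume it for $n$. For each $Q\in\mathcal P_{n+1}$, the set $Q\setminus D_{n+1}=Q^i\setminus D_n$ is connected, by (a) and the induction hypothesis. By (b), an edge between different $\mathcal P_{n+1}$-cells has no end in $D_{n+1}$. These two facts give (4) for $n+1$.

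Let $K\in\mathcal T^i_n$. By the proof of (T2), the tiles properly contained in $K$ are exactly the tiles from earlier stages that meet $K$. Hence $K^\circ=K\setminus D_n$, which is connected by (a) and (4).

### Verifying (T1)

Let $X_i$ be the set of $x$ such that every ball around $x$ lies in a member of $\mathcal T^i$. This set is invariant and Borel, and $\mathcal T^i$ restricts to a connected toast on it.

Suppose $x$ has infinitely many good indices. If $n<n'$ are both good, then

$$N_{n'}\ge|\mathcal P_{n'}(x)|\ge|\mathcal P_{n+1}(x)|\ge 8N_n^2.$$

So $N_n\to\infty$ along the good indices. By (2), the cells $\mathcal P_n(x)$ exhaust the component of $x$. By (c), there is a single $i$ such that infinitely many of these cells lie in members of $\mathcal T^i$. Therefore $x\in X_i$.

The union of components in the theorem is thus an invariant Borel subset of $X_1\cup\dots\cup X_4$, so it carries a connected toast. ∎

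## 5. Consequences of Theorem D

**Proof of Theorem A.** Let $G$ have degrees at most $\Delta$ and Borel asymptotic dimension at most $d$. We build $d+1$ filtrations $(\mathcal P^i_n)_n$, for $0\le i\le d$, together with integers $M_n$ that bound the sizes of all cells at stage $n$. We will take $N_n=\Delta M_n$. Start with singletons and $M_0=1$.

Given stage $n$, use Lemma 2.2 to choose $s$ with $\operatorname{depth}(x,B_s(x))\ge8N_n^2$ for all $x$. Put $r=2(s+M_n)+1$. Take a Borel cover $U_0,\dots,U_d$ whose $r$-components have uniformly bounded diameter.

Let $Z_i$ be the union of the $\mathcal P^i_n$-cells that meet $B_s(U_i)$. Every vertex of $Z_i$ is within distance $s+M_n$ of $U_i$. By the choice of $r$, each component of $Z_i$ lies within that distance of a single $r$-component of $U_i$. Since degrees are bounded, the components of $Z_i$ have uniformly bounded size.

Let $\mathcal P^i_{n+1}$ consist of the components of $Z_i$ and the $\mathcal P^i_n$-cells outside $Z_i$. Let $M_{n+1}$ bound the sizes of these cells for all $i$.

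If $x\in U_i$, then $B_s(x)\subseteq\mathcal P^i_{n+1}(x)$ and $\operatorname{vol}(\mathcal P^i_n(x))\le N_n$. So $n$ is good for $x$ in the $i$th filtration. The sets $U_i$ cover $X$ at every stage, so every vertex has infinitely many good indices in at least one filtration. Apply Theorem D to each filtration, combine the resulting toasts, and apply Lemma 2.1. ∎

**Proof of Corollary B.** (1) Each component of a Schreier graph is a copy of the same one-ended Cayley graph, so Theorem A applies. All free Borel actions of the listed groups have finite Borel asymptotic dimension [C23, Theorem 1.3 and the paragraph after it].

(2) By (1), it remains to show that toasts for all Schreier graphs give finite Borel asymptotic dimension. We use the following result of [C23, §4]. If for every $r$ there is a cover by two Borel sets with finite $r$-components, then the Borel asymptotic dimension equals the ordinary asymptotic dimension.

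Fix a Schreier graph $G$ and $r\ge1$. The graph joining distinct points at $G$-distance at most $3r$ is also a Schreier graph, so it has a toast $\mathcal T$. With distances measured in $G$, put

$$U_1=\bigcup_{K\in\mathcal T}\big(B_r(K)\setminus K\big),\qquad U_0=X\setminus U_1.$$

By (T2), the finite sets $B_r(K)\setminus K$ are pairwise more than $r$ apart, so $U_1$ has finite $r$-components. An $r$-component of $U_0$ that meets a tile is contained in that tile, so $U_0$ also has finite $r$-components. ∎

**Proof of Corollary E.** Take $(\mathcal Q_m)$ from Lemma 2.3 and set

$$\varphi_x(m)=\min\{k\ge1:\operatorname{depth}(x,\mathcal Q_k(x))\ge8m^2\}.$$

This is finite by Lemma 2.2. It is Borel in $x$ and nondecreasing in $m$.

We may enlarge $f$ so that it is increasing and $f(m)>m$. Put $m_0=1$ and $m_{j+1}=f(m_j)$. If $m_j\le m<m_{j+1}$ and $\varphi_x(m)\le f(m)$, then $\varphi_x(m_j)\le m_{j+2}$.

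For $i=0,1$, consider the filtration $\mathcal P_n=\mathcal Q_{m_{2n+i}}$ with $N_n=m_{2n+i}$. If $\varphi_x(m)\le f(m)$ infinitely often, then $x$ has infinitely many good indices in one of these two filtrations. Apply Theorem D to both. ∎

**Recovering the earlier theorems.** Let $X$ be Polish with a Borel probability measure $\mu$. Choose $f(m)$ so large that $\{x:\varphi_x(m)\le f(m)\}$ has measure at least $1-2^{-m}$ and is nonmeagre in each of the first $m$ nonempty basic open sets. The points lying in infinitely many of these sets form a conull comeagre set.

So every one-ended hyperfinite graph has a connected toast on an invariant Borel set that is both conull and comeagre. This gives the existence theorem of [BGJT]. Parts (i) and (ii) of [BPZ, Theorem 1.1] also follow. Indeed, every countable Borel equivalence relation is hyperfinite on an invariant comeagre set, and Borel actions of countable amenable groups are hyperfinite on an invariant conull set (see [KM]).

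## 6. Counterexamples

A one-ended spanning tree must omit an edge of every bi-infinite path and contain an edge of every cut. In a surface group we can arrange paths and cuts so that these two requirements conflict with the following lemma.

**Lemma 6.1** ([C20, Proposition 1.2 and Lemma 1.3]). *The free group $\mathbb F=\langle a\rangle*\langle b\rangle$ has a free Borel action on a standard Borel space $\Omega$, with hyperfinite orbit relation, such that every Borel set $A\subseteq\Omega$ contains an $\langle a\rangle$-orbit or is disjoint from a $\langle b\rangle$-orbit.*

This is the case of the cited results in which both free factors are $\mathbb Z$. In the notation of [C20], $\Omega=H(\mathbb F^{\mathbb F})$. Their lemma gives an $\langle a\rangle$-equivariant map from $H(\mathbb Z^{\mathbb Z})$ into $A$, or a $\langle b\rangle$-equivariant map from $H(\mathbb Z^{\mathbb Z})$ into $\Omega\setminus A$. The space $H(\mathbb Z^{\mathbb Z})$ consists of the transitive permutations of $\mathbb Z$ that commute with no nontrivial translation, so it is nonempty.

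In this section we write actions on the right.

**Proof of Theorem C(1).** Let

$$\Gamma=\langle a_1,b_1,\dots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]\rangle,\qquad [u,v]=uvu^{-1}v^{-1}.$$

This group is quasi-isometric to the hyperbolic plane, so it is one-ended. Write $a=a_1$, $b=b_1$ and $w=[a_2,b_2]\cdots[a_g,b_g]$.

The elements $a,b$ freely generate a copy of $\mathbb F$. Indeed, sending $a_1,b_1,a_2,b_2$ to $a,b,b,a$ and the other generators to $1$ defines a homomorphism $\Gamma\to\mathbb F$.

*A cut in the Cayley graph.* The Cayley graph has edges $\{h,hs\}$ for generators $s$. Put $e(h)=\{ha^{-1},h\}$. We claim that

$$\text{every path from } a^{-1} \text{ to } 1 \text{ uses an edge } e(b^n) \text{ with } n\in\mathbb Z.\tag{5}$$

The defining relation can be written $aba^{-1}=w^{-1}b$. So $\Gamma$ is an HNN extension, with stable letter $a$, of the free group $\Lambda$ on the other generators. Its Bass–Serre tree has vertices $h\Lambda$ and edges $h\langle b\rangle$, where $h\langle b\rangle$ joins $ha^{-1}\Lambda$ to $h\Lambda$.

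The map $h\mapsto h\Lambda$ sends $e(h)$ to the edge $h\langle b\rangle$ and collapses all other Cayley edges. A path from $a^{-1}$ to $1$ maps to a walk in the tree between the two ends of the edge $\langle b\rangle$. That walk must use this edge, which proves (5).

*The action.* Induce the action of Lemma 6.1 to $\Gamma$. That is, let

$$X=(\Omega\times\Gamma)/\!\sim,\qquad (yu,h)\sim(y,uh)\quad\text{for } u\in\mathbb F,$$

with $\Gamma$ acting by right multiplication on the second coordinate. This action is free because the action on $\Omega$ is free.

Choosing coset representatives identifies $X$ with $\Omega\times\mathbb N$. Two points then lie in the same $\Gamma$-orbit exactly when their first coordinates lie in the same $\mathbb F$-orbit. Hence the orbit relation is hyperfinite, and so is the Schreier graph $G$. We identify $\Omega$ with a subset of $X$ through the $\mathbb F$-equivariant map $y\mapsto[y,1]$.

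*The obstruction.* Let $T\subseteq G$ be any Borel subgraph with the same components as $G$. Put

$$A=\{y\in\Omega:\{ya^{-1},y\}\in T\}.$$

For every $y\in\Omega$, there is a path in $T$ from $ya^{-1}$ to $y$. By freeness and (5), it uses an edge $\{yb^na^{-1},yb^n\}$. So $A$ meets every $\langle b\rangle$-orbit.

By Lemma 6.1, $A$ contains an orbit $y\langle a\rangle$. Then $(ya^n)_{n\in\mathbb Z}$ is a bi-infinite path in $T$. We have shown:

$$\text{every Borel subgraph with the same components as } G \text{ contains a bi-infinite path.}\tag{6}$$

In particular, $G$ has no Borel one-ended spanning tree. ∎

**Proof of Theorem C(2).** Let $G$ be the $8$-regular graph just constructed for $g=2$, and take $(\mathcal Q_m)$ from Lemma 2.3. The *level* of an edge is the least $m$ such that its ends lie in one $\mathcal Q_m$-cell. Choose integers $1=L_1<L_2<\cdots$ with $\omega(L_m)\ge m$.

Form $G'$ by replacing every edge of level $m$ by a path of length $L_m$. This is a Borel graph of maximum degree $8$. It is one-ended, since subdividing edges of a locally finite graph preserves its ends.

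*No tree.* Let $T'$ be a Borel subgraph with the same components as $G'$. Let $T$ consist of the edges of $G$ whose entire subdividing path lies in $T'$. Then $T$ is Borel and has the same components as $G$. By (6), $T$ contains a bi-infinite path, and hence so does $T'$.

*Growth.* Fix a vertex $z$ of $G'$ and $r\ge1$. Let $m$ be largest with $L_m\le r$, so that $m\le\omega(r)$. A path of length at most $r$ can traverse a whole subdivided edge only if that edge has level at most $m$. So the original vertices in $B_r(z)$ lie in at most two $\mathcal Q_m$-cells, and there are at most $2m$ of them.

Every vertex of $B_r(z)$ is reached from $z$, or from one of these original vertices, by a path of length at most $r$ with no original vertex in its interior. Therefore

$$|B_r(z)|\le(2m+1)(8r+1)\le27\,r\,\omega(r).$$

*Dimension.* Fix $r\ge1$, and choose $m$ so that $L_k>3r$ for all $k>m$. On each subdivided edge of level greater than $m$, split the interior vertices into an odd number of consecutive intervals, each with between $r$ and $3r$ vertices. Let $U_1$ be the union of the second, fourth, sixth, … intervals on these edges, and let $U_0$ be its complement.

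A path of length at most $r$ cannot pass from one side of an interval to the other. So the $r$-components of each $U_i$ are its ordinary components. Each of these is either one interval, or a subdivided $\mathcal Q_m$-cell with at most $8m$ intervals attached. Their sizes are uniformly bounded. Hence $G'$ has Borel asymptotic dimension at most $1$. ∎

These results do not decide whether every free hyperfinite Borel action of a finitely generated one-ended *amenable* group has a Borel one-ended spanning tree.
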